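\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, enumerate, amsthm, hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mlog}{m_\mathrm{log}}
\newcommand{\Lloc}{L^1_\mathrm{loc}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a quantified Tauberian theorem]{A short proof of the quantified Tauberian theorem for sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of Seifert's quantified Tauberian theorem for bounded vector-valued sequences, in the sharper form due to Pritchard and Seifert. One fixed smooth cut-off function serves for all parts of the theorem, and both rates of decay come from the same three-term recurrence. For the logarithmic rate, where earlier proofs use specially constructed cut-off functions, the recurrence is run in such a way that the cut-off is differentiated only once. The quantified Katznelson-Tzafriri theorem follows as a corollary.
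\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Much of the work on the long-term behaviour of powers of operators starts from the following result of Katznelson and Tzafriri \cite[Theorem~1]{KT86}.

\begin{thm}\label{KT_thm}
A power-bounded operator $T$ on a complex Banach space satisfies $\|T^n(I-T)\|\to0$ as $n\to\infty$ precisely when $\sigma(T)\cap\T\subset\{1\}$.
\end{thm}

As usual, $\T$ is the unit circle, $\sigma(T)$ is the spectrum of $T$, and power-boundedness means that the norms $\|T^n\|$, $n\ge0$, are bounded. The resolvent $(\lambda-T)^{-1}$ will be written as $R(\lambda,T)$.

When $\sigma(T)\cap\T=\{1\}$, the speed of convergence is controlled by the growth of the resolvent near the point $1$. Seifert \cite[Theorem~2.11]{Se16} proved that a bound $\|R(\e^{\ii\theta},T)\|\le m(|\theta|)$, with $m$ continuous and non-increasing, leads to the rate $O(\mlog^{-1}(cn))$ for every $c\in(0,1)$, where
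\begin{equation}\label{mlog}
\mlog(\varepsilon)=m(\varepsilon)\log\left(1+\frac{m(\varepsilon)}{\varepsilon}\right),\quad0<\varepsilon\leq\pi.
\end{equation}
He then derived this from a Tauberian theorem \cite[Theorem~2.1]{Se15}, which bounds the terms of a sequence with bounded partial sums by means of the boundary values of its generating function.

Two proofs of the Tauberian theorem appear to be known. Both follow a method which originates with Ingham \cite{Ing35} and was made quantitative in \cite{BCT} and \cite{CS}. A cut-off function removes an $\varepsilon$-neighbourhood of the singularity, at the cost of an error of order $\varepsilon$, and the remaining Fourier integral is integrated by parts. The difficulty lies in the rate involving $\mlog$. Here the number of integrations by parts grows with $n$, and derivatives of the cut-off of unbounded order arise. The original proof \cite{Se15} deals with this by changing to a second, piecewise linear cut-off. This requires a second error estimate, based on an explicit kernel, and a computation of the boundary terms produced by the corners. Pritchard and Seifert \cite{PS} use instead a sequence of cut-offs with controlled derivatives, built from repeated convolutions as in \cite[Section~1.3]{Ho90}; Debruyne \cite{De24} uses such sequences in the setting of functions. The proof in \cite{PS} removes a term $1/n$ from the original estimate. It splits into three cases according to the value of $\liminf_{\varepsilon\to0+}\varepsilon m(\varepsilon)$, and the last of these is treated by analytic continuation and the edge-of-the-wedge theorem.

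The purpose of this note is to show that the higher derivatives of the cut-off need not arise in the first place. As soon as \emph{one} derivative has fallen on the cut-off, the term in question can be estimated trivially, because all such terms together are of order $\varepsilon$, which is the size of the error already made. Any fixed smooth cut-off therefore suffices. The resulting proof of the Tauberian theorem, Theorem~\ref{Ing} below, has no explicit kernels, boundary terms, case distinctions or analytic continuation, and it gives the sharper estimate of \cite{PS} directly. The application to operators is recalled in Theorem~\ref{KT_quant}. An account of the wider area is given in the survey \cite{BS22}.

\section{Main results}\label{main}

\subsection{Preliminaries}

The setting is that of \cite{Se15}. Throughout, $X$ is a complex Banach space, and the generating function of $x\in\ell^\infty(\ZZ_+;X)$ is
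$$G_x(\lambda)=\sum_{j\geq0}\frac{x_j}{\lambda^{j+1}},\quad |\lambda|>1.$$
Call a continuous function $\chi:[-\pi,\pi]\to\CC$ a \emph{test function} if it vanishes near $0$ and $\chi(-\pi)=\chi(\pi)$. A function $F:\T\backslash\{1\}\to X$ belongs to $\Lloc(\T\backslash\{1\};X)$ if $\theta\mapsto\chi(\theta)F(\e^{\ii\theta})$ is Bochner integrable for every test function $\chi$. It is a \emph{boundary function} for $G_x$ if in addition
\begin{equation}\label{extension}
\lim_{r\to1+}\int_{-\pi}^\pi \chi(\theta)G_x\big(r\e^{\ii\theta}\big)\,\dd\theta=\int_{-\pi}^\pi \chi(\theta)F\big(\e^{\ii\theta}\big)\,\dd\theta
\end{equation}
for every test function $\chi$. As in the calculations of \cite{Se15} and \cite{PS}, derivatives of $F$ are taken with respect to the variable $\lambda\in\T$, so that
$$\frac{\dd}{\dd\theta}F^{(j)}\big(\e^{\ii\theta}\big)=\ii\e^{\ii\theta}F^{(j+1)}\big(\e^{\ii\theta}\big).$$
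Nothing depends on this convention; see Remark~\ref{rem1}(c).

For a continuous non-increasing function $m:(0,\pi]\to(0,\infty)$, define $\mlog$ by \eqref{mlog} and, for $k\ge1$, let
$$m_k(\varepsilon)=m(\varepsilon)\left(\frac{m(\varepsilon)}{\varepsilon}\right)^{1/k},\quad 0<\varepsilon\le\pi.$$
These functions are continuous, strictly decreasing and unbounded. Their inverses $\mlog^{-1}(t)$ and $m_k^{-1}(t)$ are therefore defined for all large $t$ and tend to $0$ as $t\to\infty$.

\subsection{The quantified Tauberian theorem}

The following theorem is due to Seifert \cite{Se15}, with refinements by Pritchard and Seifert \cite{PS}. Apart from calculus, the proof given here needs two standard facts. The Fourier transform of a smooth compactly supported function is a Schwartz function, and the Fourier coefficients of a Bochner integrable function tend to zero (the Riemann-Lebesgue lemma).

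\begin{thm}\label{Ing}
Suppose that the partial sums $s_n=x_0+\dots+x_n$ of a sequence $x\in\ell^\infty(\ZZ_+;X)$ are bounded and that $G_x$ has a boundary function $F\in\Lloc(\T\backslash\{1\};X)$. Then $\|x_n\|\to0$ as $n\to\infty$.

Now let $m:(0,\pi]\to(0,\infty)$ be continuous and non-increasing, and let $C>0$.
\begin{enumerate}[(a)]
\item If $k\ge1$ and $F$ is $k$ times continuously differentiable on $\T\backslash\{1\}$, with
\begin{equation}\label{Ck_dom}
\| F^{(j)}(\e^{\ii\theta})\|\le C |\theta|^{k-j}m(|\theta|)^{k+1},\quad 0<|\theta|\le\pi,\;0\le j\le k,
\end{equation}
then $\|x_n\|=O\big(m_k^{-1}(cn)\big)$ as $n\to\infty$, for every $c>0$.
\item If $F$ is infinitely differentiable on $\T\backslash\{1\}$, with
\begin{equation}\label{dom}
\| F^{(j)}(\e^{\ii\theta})\|\le C j!\,|\theta|\, m(|\theta|)^{j+1},\quad 0<|\theta|\le\pi,\;j\ge0,
\end{equation}
then $\|x_n\|=O\big(\mlog^{-1}(cn)\big)$ as $n\to\infty$, for every $c\in(0,1)$.
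\end{enumerate}
\end{thm}

\begin{rem}\label{rem0}
This statement contains all of \cite[Theorem~2.1]{Se15}. There it is assumed that $m\ge1$, and the conclusion of (b) has an additional term $1/n$. The hypothesis made there in (a) is that $\|F^{(j)}(\e^{\ii\theta})\|\le C|\theta|^{\ell-j}m(|\theta|)^{\ell+1}$ whenever $0\le j\le\ell\le k$, and \eqref{Ck_dom} is the case $\ell=k$. All three refinements can be found in \cite[Theorems~2.4 and~3.2]{PS}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{Ing}]
Fix a smooth function $\varphi:\RR\to[0,1]$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and let $\rho$ be the Schwartz function $\rho(u)=\frac1{2\pi}\int_\RR\e^{\ii u\theta}\varphi(\theta)\,\dd\theta$. Given $n\ge1$ and $\varepsilon\in(0,1]$, put $\psi(\theta)=1-\varphi(\theta/\varepsilon)$ and
$$I_{p,q}=\frac1{2\pi}\int_{-\pi}^\pi\e^{\ii(n+q+1)\theta}\psi^{(p)}(\theta)F^{(q)}\big(\e^{\ii\theta}\big)\,\dd\theta$$
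for $p\ge0$ and for those $q\ge0$ which the smoothness of $F$ allows. The constants implied by $\lesssim$ may depend on $x$, $\varphi$, $C$, $c$ and, in part (a), on $k$, but on nothing else.

Let $w_j=\varepsilon\rho(\varepsilon(n-j))$. For $r>1$, termwise integration gives
$$\frac1{2\pi}\int_{-\pi}^\pi\e^{\ii(n+1)\theta}\psi(\theta)G_x\big(r\e^{\ii\theta}\big)\,\dd\theta=\frac{x_n}{r^{n+1}}-\sum_{j\ge0}\frac{w_jx_j}{r^{j+1}}.$$
Let $r\to1+$, using \eqref{extension} and $\sum_j|w_j|<\infty$, and then sum by parts to obtain
$$x_n-I_{0,0}=\sum_{j\ge0}w_jx_j=\sum_{j\ge0}(w_j-w_{j+1})s_j.$$
Since $\sum_j|w_j-w_{j+1}|\le\varepsilon\|\rho'\|_{L^1(\RR)}$ and the sequence $(s_j)$ is bounded,
\begin{equation}\label{approx}
\|x_n\|\lesssim\varepsilon+\|I_{0,0}\|.
\end{equation}
For fixed $\varepsilon$, the Riemann-Lebesgue lemma shows that $I_{0,0}\to0$ as $n\to\infty$. As $\varepsilon$ is arbitrary, $\|x_n\|\to0$.

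To obtain the rates, write $M=m(\varepsilon)$. The integrand of $I_{p,q}$ vanishes for $|\theta|\le\varepsilon$, and $m(|\theta|)\le M$ elsewhere. If $F$ is of class $C^{q+1}$, this integrand is continuously differentiable and takes the same value at $\pm\pi$, so its derivative has integral zero. That is,
$\ii(n+q+1)I_{p,q}+I_{p+1,q}+\ii I_{p,q+1}=0$, and hence
\begin{equation}\label{rec}
\|I_{p,q}\|\le\frac{\|I_{p+1,q}\|+\|I_{p,q+1}\|}{n}.
\end{equation}

(a) Since $|\theta^p\psi^{(p)}(\theta)|\le2^p\|\varphi^{(p)}\|_\infty$, it follows from \eqref{Ck_dom} that $\|I_{p,q}\|\lesssim M^{k+1}$ when $p+q=k$. Applying \eqref{rec} to every term, $k$ times over, gives
$$\|I_{0,0}\|\le\frac{2^k}{n^k}\max_{p+q=k}\|I_{p,q}\|\lesssim\frac{M^{k+1}}{n^k}=\varepsilon\left(\frac{m_k(\varepsilon)}{n}\right)^k.$$
For large $n$ take $\varepsilon=m_k^{-1}(cn)$. Then $\|x_n\|\lesssim\varepsilon$ by \eqref{approx}.

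(b) This time apply \eqref{rec} only to the terms with $p=0$. After $N\ge0$ steps,
\begin{equation}\label{stop}
\|I_{0,0}\|\le\sum_{q=0}^{N-1}\frac{\|I_{1,q}\|}{n^{q+1}}+\frac{\|I_{0,N}\|}{n^N}.
\end{equation}
Since $\int|\theta\psi'(\theta)|\,\dd\theta=\varepsilon\int|\theta\varphi'(\theta)|\,\dd\theta$, it follows from \eqref{dom} that
$$\|I_{1,q}\|\lesssim\varepsilon\, q!\,M^{q+1}\quad\mbox{and}\quad\|I_{0,N}\|\lesssim N!\,M^{N+1}.$$
Put $t=n/M$ and $a_q=q!/t^q$, and choose $N=\lfloor t\rfloor$. As $a_0=1$ and $a_q/a_{q-1}=q/t$, one has $a_q\le1$ for $q\le N$, and $a_N$ is the smallest of all the $a_q$. In particular, $a_N\e^{ct}=\sum_{q\ge0}c^qa_N/a_q\le(1-c)^{-1}$. Thus \eqref{stop} yields
$$\|I_{0,0}\|\lesssim\frac\varepsilon t\sum_{q=0}^{N-1}a_q+Ma_N\lesssim\varepsilon+M\e^{-cn/M}.$$
For large $n$ take $\varepsilon=\mlog^{-1}(cn)$. Then $M\e^{-cn/M}=M/(1+M/\varepsilon)\le\varepsilon$, so $\|x_n\|\lesssim\varepsilon$ by \eqref{approx}.
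\end{proof}

\begin{rem}\label{rem1}
\begin{enumerate}[(a)]
\item The reduction \eqref{approx} and the arguments for the unquantified statement and for part (a) are those of \cite{Se15} in condensed form. Bounding the error by the $L^1$-norm of the derivative of the kernel is a device from \cite[Section~2.2]{CS}, which \cite{Se15} applies to the piecewise linear cut-off. The idea of integrating by parts a number of times proportional to $n/m(\varepsilon)$ is also taken from these two papers.
\item The step that departs from \cite{CS}, \cite{PS} and \cite{Se15} is \eqref{stop}. It is a smoothed form of the classical expansion of an oscillatory integral by repeated integration by parts, with the $I_{1,q}$ in place of the endpoint terms. The earlier proofs in effect go on integrating these terms by parts, and this is what creates the need for special cut-offs. Doing so cannot improve the outcome of \eqref{approx}: the sum in \eqref{stop} has at most $t$ terms, and the factor $|\theta|$ in \eqref{dom} already makes each of them $O(\varepsilon/t)$.
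\item If $F^{(j)}(\e^{\ii\theta})$ is read as the $j$-th derivative of $\theta\mapsto F(\e^{\ii\theta})$, replace $n+q+1$ by $n+1$ in the definition of $I_{p,q}$. Then $\ii(n+1)I_{p,q}+I_{p+1,q}+I_{p,q+1}=0$, so \eqref{rec} and the rest of the proof are unchanged.
\end{enumerate}
\end{rem}

The case of polynomial growth shows the sizes of the parameters involved.

\begin{ex}\label{poly_ex}
Let $m(\varepsilon)=\varepsilon^{-\alpha}$ with $\alpha\ge1$. As noted in \cite{Se15}, parts (a) and (b) of Theorem~\ref{Ing} give the rates
$$n^{-\frac{k}{\alpha(k+1)+1}}\quad\mbox{and}\quad\left(\frac{\log n}{n}\right)^{1/\alpha},$$
respectively. In the proof of (b), $t=c^{-1}\log(1+\varepsilon^{-\alpha-1})$ is of order $\log n$. The number of derivatives of $F$ used in \eqref{stop} thus grows like $\log n$, while the cut-off enters this estimate only through $\psi$ and $\psi'$.
\end{ex}

\subsection{The quantified Katznelson-Tzafriri theorem}

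For completeness, this last section shows how Theorem~\ref{Ing} supplies the rate in Theorem~\ref{KT_thm}. The result is that of \cite{Se16} and the deduction follows \cite{Se15}.

\begin{thm}\label{KT_quant}
Suppose that $T$ is a power-bounded operator on $X$ with $\sigma(T)\cap\T=\{1\}$, and that $\|R(\e^{\ii\theta},T)\|\le m(|\theta|)$ for $0<|\theta|\le\pi$, where $m:(0,\pi]\to(0,\infty)$ is continuous and non-increasing. Then
$$\|T^n(I-T)\|=O\big(\mlog^{-1}(cn)\big),\quad n\to\infty,$$
for every $c\in(0,1)$.
\end{thm}

\begin{proof}
The operators $x_n=T^n(I-T)$ form a bounded sequence with bounded partial sums $I-T^{n+1}$. Their generating function $(I-T)R(\lambda,T)$ extends holomorphically across $\T\backslash\{1\}$, so its restriction $F$ to this set is a boundary function, and
$$F^{(j)}(\lambda)=(-1)^jj!\,R(\lambda,T)^j\big(I+(1-\lambda)R(\lambda,T)\big),\quad j\ge0.$$
Let $\lambda=\e^{\ii\theta}$ with $0<|\theta|\le\pi$. Because $1\in\sigma(T)$,
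$$1\le|1-\lambda|\,\|R(\lambda,T)\|\le|\theta|\,m(|\theta|).$$
Hence \eqref{dom} holds with $C=2$, and Theorem~\ref{Ing}(b) applies in the Banach space of bounded operators on $X$.
\end{proof}

\begin{rem}
For resolvent growth of order $|\theta|^{-\alpha}$, Theorem~\ref{KT_quant} gives the second rate in Example~\ref{poly_ex}. When $\alpha>2$, this rate is known to be best possible for general Banach spaces \cite[Theorem~3.6]{Se16}.
\end{rem}

\begin{thebibliography}{10}

\bibitem{BCT}
C.J.K. Batty, R.~Chill and Y.~Tomilov.
\newblock Fine scales of decay of operator semigroups.
\newblock {\em J. Eur. Math. Soc.}, 18:853--929, 2016.

\bibitem{BS22}
C.J.K. Batty and D.~Seifert.
\newblock Some developments around the Katznelson-Tzafriri theorem.
\newblock arXiv:2204.13411, 2022.

\bibitem{CS}
R.~Chill and D.~Seifert.
\newblock Quantified versions of Ingham's theorem.
\newblock {\em Bull. Lond. Math. Soc.}, 48:519--532, 2016. arXiv:1504.00385.

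\bibitem{De24}
G.~Debruyne.
\newblock A general quantified Ingham-Karamata Tauberian theorem.
\newblock arXiv:2411.03809, 2024.

\bibitem{Ho90}
L.~H\"ormander.
\newblock {\em The Analysis of Linear Partial Differential Operators I}.
\newblock Springer, Berlin, second edition, 1990.

\bibitem{Ing35}
A.E. Ingham.
\newblock On Wiener's method in Tauberian theorems.
\newblock {\em Proc. London Math. Soc. (2)}, 38:458--480, 1935.

\bibitem{KT86}
Y.~Katznelson and L.~Tzafriri.
\newblock On power bounded operators.
\newblock {\em J. Funct. Anal.}, 68:313--328, 1986.

\bibitem{PS}
A.K.J. Pritchard and D.~Seifert.
\newblock Tauberian theorems for sequences and the Katznelson--Tzafriri theorem.
\newblock arXiv:2502.15486, 2025.

\bibitem{Se15}
D.~Seifert.
\newblock A quantified Tauberian theorem for sequences.
\newblock {\em Studia Math.}, 227:183--192, 2015. arXiv:1504.00560.

\bibitem{Se16}
D.~Seifert.
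\newblock Rates of decay in the classical Katznelson-Tzafriri theorem.
\newblock {\em J. Anal. Math.}, 130:329--354, 2016. arXiv:1410.1297.

\end{thebibliography}

\end{document}
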